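\documentclass[3p]{elsarticle}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\OT}{{\Omega_T}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dv}{div}

\newtheorem{theo}{Theorem}[section]
\newtheorem{defi}[theo]{Definition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{ass}[theo]{Assumption}
\newtheorem{rem}[theo]{Remark}

\begin{document}
\begin{frontmatter}
\title{Nonlocal cross-diffusion systems with nonlinear self-diffusion, the singular limit problem and a sharp condition on the rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study population models $\partial_tu_i=\Delta(a_iu_i)$ in which the rate $a_i$ is a function of spatial averages of the densities. Fontbona and M\'el\'eard asked whether their solutions approach those of the local cross-diffusion system when the averaging kernels concentrate. For large data, this is known for strictly triangular systems with bounded rates, and for systems whose nonlocal version retains an entropy. We prove it for conservative triangular systems with nonlinear self-diffusion, in every dimension and for bounded measurable data. The kernel with which a species senses itself has to be even, but no condition is imposed on its Fourier transform. The triangular Shigesada--Kawasaki--Teramoto system with self-diffusion is included, for any number of species.

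The structural hypothesis is that, in the species' own variable, $sa(s)$ increases and $a(s)/s$ decreases. We show that strong convergence can fail as soon as $|sa'(s)|>a(s)$ at one point. For a single species we obtain error estimates, including the optimal one in the nondegenerate case. The method also gives the singular limit of the Catt\'e--Lions--Morel--Coll model for nonincreasing diffusivities with monotone flux.
\end{abstract}
\begin{keyword}
cross-diffusion \sep nonlocal interaction \sep singular limit \sep Shigesada--Kawasaki--Teramoto system \sep density-suppressed motility \sep duality estimates
\MSC[2020] 35K55 \sep 35B25 \sep 35Q92
\end{keyword}
\end{frontmatter}

\section{Introduction}
Diffusion at a rate that depends on the surrounding density is used to describe the segregation of competing species \cite{SKT}, stripe formation in bacterial colonies \cite{Fu} and the denoising of images \cite{CLMC}. In population dynamics, the reference model is the system of Shigesada, Kawasaki and Teramoto (SKT) \cite{SKT}. Individuals, however, perceive one another over a positive distance $\eta$. The large population limit of the individual-based model is therefore a nonlocal system, as shown by Fontbona and M\'el\'eard \cite{FM}. Systems of the same form were introduced as relaxations of cross-diffusion systems in \cite{BLMP,LPR}.

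This leads to a singular limit problem, which was raised in \cite{FM}. For a probability density $K$, put $K_\eta=\eta^{-d}K(\cdot/\eta)$. For one species, the question is whether
\[
\textbf{nonlocal: }\ \partial_tu_\eta=\Delta\big(a(K_\eta*u_\eta)\,u_\eta\big)
\quad\overset{\eta\to0}{\longrightarrow}\quad
\textbf{local: }\ \partial_tu=\Delta\big(a(u)\,u\big).
\]
The nonlocal equation has no comparison principle in general, and we know of no entropy for it when $a$ and $K$ are general. The duality estimate of Pierre and Schmitt \cite{PS} gives weak compactness. It does not exclude oscillations of wavelength $\eta$, and these would change the limit of the flux.

Three kinds of positive answers are available. Convergence can be proved in a regime of smooth solutions; see Jourdain and M\'el\'eard \cite{JM} for one species and Chen, Daus, Holzinger and J\"ungel \cite{CDHJ} for systems. For weak solutions, Moussa \cite{Moussa} treated \emph{strictly} triangular systems with bounded coefficients. There the rate of a species does not depend on its own density, so its equation is linear once the preceding species are known. Dietert and Moussa \cite{DM} identified nonlocal systems that inherit the entropy of the local one. This answers the question for SKT systems with affine rates, detailed balance and suitably matched kernels. Nonlocal approximations of diffusion in transport form \cite{LMG,ABPR} are a related but different subject.

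To our knowledge, the limit for rough data has remained open when a rate depends nonlinearly on the average of the species' own density, even for one species. It has also remained open for the triangular SKT system with self-diffusion and general kernels. We settle both cases under the condition that
\begin{equation}\label{eq:condition}
s\mapsto sa(s)\ \text{ is increasing}\qquad\text{and}\qquad s\mapsto a(s)/s\ \text{ is decreasing},
\end{equation}
together with growth assumptions. For smooth rates, \eqref{eq:condition} amounts to $|sa'(s)|\le a(s)$. Its first half is the parabolicity of the local equation. Its second half has no local counterpart, but it cannot be dropped if all even kernels are admitted.

The proof rests on two observations. First, a variant of the duality estimate bounds the time integral of
\begin{equation}\label{eq:D}
\int a(W)\,u\,(u-W)\dd x,\qquad W=K_\eta*u,
\end{equation}
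from above by a quantity that vanishes with $\eta$. Second, under \eqref{eq:condition} the integral \eqref{eq:D} is nonnegative for \emph{every} even kernel, and it controls $u-W$. Once oscillations at the scale of the kernel are excluded in this way, the classical monotonicity argument identifies the limit.

Section~\ref{sec:model} introduces the model and constructs solutions. Section~\ref{sec:limit} contains the inequality for \eqref{eq:D} and the main result, Theorem~\ref{theo:main}. Error estimates for one species follow in Section~\ref{sec:rates}, and Section~\ref{sec:sharp} shows that \eqref{eq:condition} is sharp. Section~\ref{sec:CLMC} applies the method to the model of \cite{CLMC}. Section~\ref{sec:conclusion} lists what remains open.

\section{Model class and existence of solutions to the nonlocal system}\label{sec:model}
Let $\T=\R^d/(2\pi\Z)^d$ carry the normalized Lebesgue measure, and let $\OT=(0,T)\times\T$. Functions on $\T$ are identified with periodic functions on $\R^d$, where convolutions are taken. We write $\hat u_k$ for Fourier coefficients, $\hat K(\xi)=\int_{\R^d}K(z)\e^{-\mathrm i\xi\cdot z}\dd z$, and
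\[
\|u\|_{-1}^2\coloneqq\sum_{k\ne0}|k|^{-2}|\hat u_k|^2 .
\]

\begin{defi}[The nonlocal triangular system]\label{defi:model}
Let $n\in\N$ and $T,\eta>0$. For $i=1,\dots,n$ we consider
\begin{equation}\label{eq:nonlocal}
\begin{aligned}
&\partial_tu_i=\Delta F_i\ \text{ in }\OT,&&u_i(0,\cdot)=u_i^0,\\
&F_i=a_i(W_{i1},\dots,W_{ii})\,u_i,\qquad&&W_{ij}=K^{ij}_\eta*u_j .
\end{aligned}
\end{equation}
The continuous functions $a_i:[0,\infty)^i\to(0,\infty)$ are the \textbf{rates}, the $K^{ij}$ are the \textbf{kernels}, and the $W_{ij}$ are the \textbf{nonlocal terms}.
\end{defi}

\begin{ass}[Kernels and initial datum]\label{ass:kernels}
There are $C,\delta,M>0$ such that the following holds.
\begin{description}
\item[All kernels:] $0\le K^{ij}(z)\le C(1+|z|)^{-d-\delta}$ and $\int_{\R^d}K^{ij}=1$.
\item[Diagonal kernels:] $K^{ii}$ is even and bounded below by a positive constant near the origin.
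\item[Initial datum:] $u_i^0$ is measurable and $0\le u_i^0\le M$.
\end{description}
\end{ass}

\begin{ass}[Rates]\label{ass:rates}
Write the argument of $a_i$ as $(b,s)\in[0,\infty)^{i-1}\times[0,\infty)$.
\begin{description}
\item[Monotonicity:] For every $b$, the function $s\mapsto s\,a_i(b,s)$ is strictly increasing, and $s\mapsto a_i(b,s)/s$ is strictly decreasing on $(0,\infty)$.
\item[Growth:] There are $\theta\in[0,1]$ and $\kappa_i,c,C>0$ such that
\[
a_i(b,s)=\kappa_is^\theta+d_i(b,s),\qquad c\le d_i(b,s)\le C(1+|b|)^\theta .
\]
\end{description}
We put $p\coloneqq2+\theta$, so that the conjugate exponent is $p'=p/(1+\theta)$.
\end{ass}

\begin{rem}[Examples]
The SKT rates $a_i=\alpha_{i0}+\sum_{j\le i}\alpha_{ij}s_j$ with $\alpha_{i0},\alpha_{ii}>0$ and $\alpha_{ij}\ge0$ are admissible with $\theta=1$. So are the rates $\alpha_{i0}+\sum_{j\le i}\alpha_{ij}s_j^\theta$ with $\theta\in(0,1)$. For $\theta=0$, the growth condition only says that $a_i$ lies between two positive constants. Gaussians and normalized indicator functions of centered balls are admissible kernels, and the kernels need not be related to one another.
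\end{rem}

\begin{defi}[Weak solution]\label{defi:weak}
A pair $u,F\in L^1(\OT)$ \textbf{solves} $\partial_tu=\Delta F$ with datum $u^0$ if
\begin{equation}\label{eq:weak}
\hat u_k(t)=\hat u^0_k-|k|^2\int_0^t\hat F_k(\tau)\dd\tau\qquad\text{for all }k\in\Z^d\text{ and a.e. }t .
\end{equation}
We use the right-hand side to define $\hat u_k(t)$ for every $t\in[0,T]$. A \textbf{weak solution} of \eqref{eq:nonlocal} is a nonnegative $u\in L^2(\OT)^n$ with bounded nonlocal terms such that each pair $(u_i,F_i)$ satisfies \eqref{eq:weak}.
\end{defi}

Formula \eqref{eq:weak} is the usual distributional formulation, and $k=0$ gives conservation of mass. The first part of the next lemma is the duality identity of \cite{PS}. The second part weights it with the symbol $1-\hat K(\eta k)$.

\begin{lem}[Two quadratic relations]\label{lem:quadratic}
Let $q\in[2,\infty)$, and let $u\in L^q(\OT)$ and $F\in L^{q'}(\OT)$ solve $\partial_tu=\Delta F$ with datum $u^0\in L^2(\T)$. Then, for all $t\in[0,T]$,
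\begin{equation}\label{eq:duality}
\tfrac12\|u(t)\|_{-1}^2+\iint_{\Omega_t}Fu=\tfrac12\|u^0\|_{-1}^2+\hat u^0_0\iint_{\Omega_t}F .
\end{equation}
Moreover, for every even probability density $K$,
\begin{equation}\label{eq:small}
\iint_\OT F\,(u-K_\eta*u)\le\omega(\eta)\|u^0\|_{L^2(\T)}^2,\qquad
\omega(\eta)\coloneqq\sup_{k\ne0}\frac{1-\hat K(\eta k)}{2|k|^2}.
\end{equation}
We have $\omega(\eta)\to0$ as $\eta\to0$, and $\omega(\eta)\le\frac14\eta^2\int|z|^2K(z)\dd z$.
\end{lem}
\begin{proof}
For every real, even and finitely supported family $(m_k)$, \eqref{eq:weak} gives
\[
\tfrac12\sum_{k\ne0}\frac{m_k}{|k|^2}\big(|\hat u_k(t)|^2-|\hat u^0_k|^2\big)
=-\int_0^t\sum_{k\ne0}m_k\hat F_k\,\overline{\hat u_k}\dd\tau .
\]
Take for $m_k$ the Fej\'er multipliers, which increase to $1$. The Fej\'er means of $u$ converge in $L^q(\OT)$, and monotone convergence applies on the left. This proves \eqref{eq:duality}. For \eqref{eq:small}, multiply the Fej\'er multipliers by $1-\hat K(\eta k)\in[0,2]$ and drop the nonnegative term at time $T$. The claims on $\omega$ follow from the continuity of $\hat K$ and from $1-\cos x\le x^2/2$.
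\end{proof}

Existence for systems of this type goes back to \cite{BLMP,LPR,FM}. We give a short proof in our setting.

\begin{theo}[Existence]\label{theo:existence}
Under Assumption~\ref{ass:kernels}, the system \eqref{eq:nonlocal} has a weak solution for all $T,\eta>0$.
\end{theo}
\begin{proof}
Let $\mu$ be measurable with $0<\mu_0\le\mu\le\mu_1$. The linear problem $\partial_tu=\Delta(\mu u)$ with datum $u^0_i$ has at most one solution in $L^2(\OT)$, by \eqref{eq:duality} applied to a difference. It has a nonnegative solution, obtained by smoothing $\mu$ and $u_i^0$ and taking a weak limit. By \eqref{eq:duality}, its $L^2$ norm is at most some $R=R(\mu_0,\mu_1,M,T)$. Its $k$th Fourier coefficient has Lipschitz constant at most $|k|^2\mu_1M$.

The periodizations of the $K^{ij}_\eta$ are bounded. Hence there are $\mu_0,\mu_1>0$, depending on $\eta$, such that the rates lie in $[\mu_0,\mu_1]$ for all nonnegative densities of mass at most $M$. Let $X\subset L^2(\OT)^n$ be the set of nonnegative functions that have the masses of $u^0$ and obey the two bounds above. It is convex, nonempty and weakly compact. Solving the linear problems with the rates generated by an element of $X$ defines a map $X\to X$.

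Along a weakly convergent sequence in $X$, each Fourier coefficient converges uniformly in time. Since $\hat K^{ij}$ vanishes at infinity, the nonlocal terms converge strongly in $L^2(\OT)$. By uniqueness for the linear problem, the map is weakly continuous. The Schauder--Tychonoff theorem yields a fixed point.
\end{proof}

\section{The singular limit problem}\label{sec:limit}
\subsection{An inequality for the nonlocal term}
The next lemma is the only property of the averaging operator that we need for the sign of \eqref{eq:D}.

\begin{lem}[A weighted Jensen inequality]\label{lem:jensen}
Let $K$ be a diagonal kernel as in Assumption~\ref{ass:kernels}, let $0\le u\in L^2(\T)$, and let $W=K_\eta*u$. Let $g:[0,\infty)\to\R$ be continuous and convex, with at most quadratic growth. Then
\begin{equation}\label{eq:jensen}
\int_\T\big(Wg(u)-u\,g(W)\big)\ge0 .
\end{equation}
If $g$ is Lipschitz continuous and $0\le\zeta\in C^1(\T)$, then
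\begin{equation}\label{eq:jensenloc}
\int_\T\zeta\,\big(Wg(u)-u\,g(W)\big)\ge-C_g\|\zeta\|_{C^1}\big(1+\|u\|_{L^2(\T)}^2\big)\int_{\R^d}K(z)\min\{1,\eta|z|\}\dd z .
\end{equation}
\end{lem}
\begin{proof}
Jensen's inequality gives $g(W)\le K_\eta*g(u)$. Since $\zeta u\ge0$ and $K$ is even,
\[
\int_\T\zeta\,\big(Wg(u)-u\,g(W)\big)\ge\int_\T g(u)\,\big(\zeta\,K_\eta*u-K_\eta*(\zeta u)\big).
\]
The right-hand side vanishes for $\zeta\equiv1$. In general, the last bracket equals
\[
\int_{\R^d}K(z)\big(\zeta(x)-\zeta(x-\eta z)\big)u(x-\eta z)\dd z,
\]
and the Cauchy--Schwarz inequality gives \eqref{eq:jensenloc}.
\end{proof}

\begin{lem}[A pointwise decomposition]\label{lem:decomposition}
Let $a:[0,\infty)\to(0,\infty)$ be continuous. Suppose that $\Phi(s)\coloneqq sa(s)$ is nondecreasing and that $h(s)\coloneqq a(s)/s$ is nonincreasing. Put
\[
g(s)\coloneqq s\int_1^sh(z)\dd z,\qquad g(0)\coloneqq0 .
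\]
Then $g$ is continuous and convex, with at most quadratic growth. For $y,s\ge0$,
\begin{equation}\label{eq:decomposition}
a(s)\,y\,(y-s)=B(y,s)+\big(s\,g(y)-y\,g(s)\big),
\end{equation}
where $B(0,s)=0$, $B(y,0)=a(0)y^2$, and
\begin{equation}\label{eq:B}
B(y,s)=ys\int_s^y\big(h(s)-h(z)\big)\dd z\ge0\qquad\text{for }y,s>0 .
\end{equation}
If $h$ is strictly decreasing, then $B(y,s)=0$ only for $y\in\{0,s\}$.
\end{lem}
\begin{proof}
We have $g'(s)=\int_1^sh+a(s)$. For $0<s<t$, the monotonicity of $\Phi$ gives
\[
g'(t)-g'(s)=\int_s^t\frac{\Phi(z)}{z^2}\dd z+\frac{\Phi(t)}t-\frac{\Phi(s)}s
\ge\Phi(s)\Big(\frac1s-\frac1t\Big)+\frac{\Phi(s)}t-\frac{\Phi(s)}s=0 .
\]
Thus $g$ is convex. It is $O(s|\log s|)$ at the origin, and $g(s)\le h(1)s^2$ for $s\ge1$. Finally, $s\,g(y)-y\,g(s)=ys\int_s^yh$ and $a(s)y(y-s)=ys\,h(s)(y-s)$, which proves \eqref{eq:decomposition}. The statements on the sign of $B$ follow from the monotonicity of $h$.
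\end{proof}

Each half of \eqref{eq:condition} thus takes care of one term on the right of \eqref{eq:decomposition}. Combining \eqref{eq:small}, \eqref{eq:jensen} and \eqref{eq:decomposition}, we obtain the basic estimate for one species.

\begin{cor}[No oscillations at the scale of the kernel]\label{cor:B}
Let $n=1$, let Assumption~\ref{ass:kernels} hold, and let $a$ be as in Lemma~\ref{lem:decomposition}. Every weak solution of \eqref{eq:nonlocal} satisfies
\[
0\le\iint_\OT B(u,W)\le\iint_\OT a(W)\,u\,(u-W)\le M^2\omega(\eta).
\]
\end{cor}

In a system, the rate also depends on the preceding species, for which we have no regularity. We will therefore apply Lemma~\ref{lem:decomposition} pointwise in $(t,x)$, after passing to a Young measure. This requires some integrability.

\subsection{Estimates uniform in \texorpdfstring{$\eta$}{eta}}
From now on, constants do not depend on $\eta$. We abbreviate $\mu_i\coloneqq a_i(W_{i1},\dots,W_{ii})$.

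\begin{lem}[Uniform bounds]\label{lem:bounds}
Let Assumptions~\ref{ass:kernels} and~\ref{ass:rates} hold. There is $0\le H\in L^1(\R^d)$ such that every weak solution of \eqref{eq:nonlocal} satisfies
\begin{equation}\label{eq:domination}
W_{ji}^p\le H_\eta*(\mu_iu_i^2)\qquad\text{for }j\ge i,
\end{equation}
and
\begin{equation}\label{eq:bounds}
\iint_\OT\mu_iu_i^2+\|u_i\|_{L^2(\OT)}+\|W_{ji}\|_{L^p(\OT)}+\|F_i\|_{L^{p'}(\OT)}\le C .
\end{equation}
If $\theta=0$, then $u_i$ and $W_{ji}$ are also uniformly bounded in $L^q(\OT)$ for some $q>2$.
\end{lem}
\begin{proof}
Choose $\rho>0$ such that $K^{ii}\ge c$ on the ball $B_{2\rho}(0)$. Let $\chi$ be the normalized indicator function of $B_\rho(0)$, and let $m=\chi_\eta*u_i$. If $|x'-x|<\rho\eta$, then $W_{ii}(x')\ge c\,m(x)$. Since $\mu_i\ge\kappa_iW_{ii}^\theta$, we get
\[
\chi_\eta*(\mu_iu_i^2)\ge c\,m^\theta\,\chi_\eta*u_i^2\ge c\,m^p .
\]
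With $\tilde K(z)=(1+|z|)^{-d-\delta}$ we have $K^{ji}\le C\tilde K*\chi$. Hence $W_{ji}\le C\tilde K_\eta*m$, and Jensen's inequality gives \eqref{eq:domination} with $H=C\tilde K*\chi$.

By \eqref{eq:duality},
\[
\iint_\OT\mu_iu_i^2\le C+M\iint_\OT\mu_iu_i\le C+\tfrac12\iint_\OT\mu_iu_i^2+\tfrac12M^2\iint_\OT\mu_i .
\]
Let $S=\sum_i\iint\mu_iu_i^2$, which is finite. The growth condition and \eqref{eq:domination} give $S\le C+CS^{\theta/p}$, so $S\le C$. The bounds on $u_i$ and $W_{ji}$ follow. The rate $\mu_i$ is then bounded in $L^{p/\theta}$, which is read as $L^\infty$ if $\theta=0$. H\"older's inequality, applied to $F_i=\sqrt{\mu_i}\cdot\sqrt{\mu_i}\,u_i$, completes \eqref{eq:bounds}.

The last claim is the improved duality estimate of \cite{CDF}, whose proof we recall. Let $\mu_0\le\mu_i\le\mu_1$ and $\bar\mu=(\mu_0+\mu_1)/2$. Let $\mathcal Sf=\bar\mu\Delta w$, where $\partial_tw-\bar\mu\Delta w=f$ and $w(0)=0$. The operator $\mathcal S$ has norm at most $1$ on $L^2(\OT)$, and it is bounded on $L^4(\OT)$ by maximal regularity. Taking $w=\int_0^tF_i$, we see that $z=\bar\mu(u_i-u_i^0)$ solves
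\[
z=\mathcal S\big((\mu_i/\bar\mu-1)z+\mu_iu_i^0\big).
\]
We have $|\mu_i/\bar\mu-1|\le(\mu_1-\mu_0)/(\mu_1+\mu_0)<1$. By the Riesz--Thorin theorem, the right-hand side is a contraction in $z$ on $L^q(\OT)$ for all $q\ge2$ close to $2$. The fixed points in $L^2$ and $L^q$ coincide, so $u_i$ is bounded in $L^q$. Convolution preserves this bound.
\end{proof}

\subsection{The corresponding local system and uniqueness of its solutions}
\begin{defi}[The local system]\label{defi:local}
A weak solution of
\begin{equation}\label{eq:local}
\partial_t\bar u_i=\Delta\big(a_i(\bar u_1,\dots,\bar u_i)\,\bar u_i\big),\qquad\bar u_i(0,\cdot)=u_i^0,
\end{equation}
is a nonnegative $\bar u\in L^p(\OT)^n$ that satisfies these equations in the sense of \eqref{eq:weak}.
\end{defi}

\begin{lem}[Uniqueness]\label{lem:uniqueness}
Under Assumption~\ref{ass:rates}, the system \eqref{eq:local} has at most one weak solution.
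\end{lem}
\begin{proof}
The fluxes lie in $L^{p'}(\OT)$. Suppose that the first $i-1$ components of two solutions agree. Apply \eqref{eq:duality} to the difference of the $i$th components. The right-hand side vanishes, and the integral on the left is nonnegative by monotonicity. Hence the $i$th components agree as well.
\end{proof}

\subsection{The singular limit for \texorpdfstring{$\eta\to0$}{eta to 0}}
We use the following facts on Young measures \cite[Section~3]{Mueller}. A sequence $z_\eta$ that is bounded in $L^1(\OT;\R^N)$ has a subsequence that generates probability measures $\nu_{t,x}$ on $\R^N$. Write $\la f\ra=\int f\dd\nu_{t,x}$ for continuous $f$.
\begin{itemize}
\item If $f(z_\eta)$ is equi-integrable, then it converges weakly in $L^1$ to $\la f\ra$.
\item If the negative parts of $f(z_\eta)$ are equi-integrable, then $\liminf\iint f(z_\eta)\ge\iint\la f\ra$.
\item A component of $z_\eta$ converges in measure if and only if the corresponding marginal of $\nu_{t,x}$ is a Dirac mass for a.e.\ $(t,x)$.
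\end{itemize}

\begin{theo}[Convergence to the local system]\label{theo:main}
Let Assumptions~\ref{ass:kernels} and~\ref{ass:rates} hold. Let $u_\eta$ be weak solutions of \eqref{eq:nonlocal} whose data take values in $[0,M]$ and converge weakly$^*$ in $L^\infty(\T)^n$ to $u^0$. Then \eqref{eq:local} has exactly one weak solution $\bar u$ with datum $u^0$. For all $j\ge i$,
\[
\lim_{\eta\to0}\|u_{\eta,i}-\bar u_i\|_{L^2(\OT)}=0=\lim_{\eta\to0}\|K^{ji}_\eta*u_{\eta,i}-\bar u_i\|_{L^p(\OT)} .
\]
\end{theo}
\begin{proof}
We argue by induction on $i$. By Lemma~\ref{lem:uniqueness}, we may pass to subsequences. Assume the claim for the first $i-1$ species, so that
\[
b_\eta\coloneqq(W_{i1},\dots,W_{i,i-1})\to\bar b\coloneqq(\bar u_1,\dots,\bar u_{i-1})\quad\text{in }L^p(\OT).
\]
We drop the indices $i$ and $\eta$, and write $u$, $W=W_{ii}$, $\mu=a(b_\eta,W)$ and $F=\mu u$.

By Lemma~\ref{lem:bounds}, we may assume that $u\rightharpoonup\bar u$ in $L^2$ and $F\rightharpoonup\bar F$ in $L^{p'}$. Then $W\rightharpoonup\bar u$ in $L^p$, and $(\bar u,\bar F)$ satisfies \eqref{eq:weak} with datum $u^0$. We may also assume that $(b_\eta,u,W)$ generates a Young measure $\delta_{\bar b(t,x)}\otimes\nu_{t,x}$. We denote the variables of $\nu_{t,x}$ by $(y,s)\in[0,\infty)^2$, and put
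\[
A(s)\coloneqq a(\bar b(t,x),s),\qquad\Phi(s)\coloneqq sA(s).
\]
Then $\la y\ra=\la s\ra=\bar u$ and $\bar F=\la A(s)y\ra$. By \eqref{eq:bounds}, the functions $\la A(s)y^2\ra$ and $\la s^p\ra$ are integrable on $\OT$. By the growth condition, so are $\la A(s)s^2\ra$ and $\la y(1+s)^{1+\theta}\ra$. If $\theta=0$, then $\la y^q+s^q\ra$ is integrable for some $q>2$.

\medskip\noindent\emph{Step 1: A pointwise lower bound.}
Let $g$ be convex and Lipschitz continuous. Since $W$ is bounded in $L^q$ for some $q>2$, the functions $Wg(u)-u\,g(W)$ are equi-integrable. Integrate \eqref{eq:jensenloc} in time, with a smooth $\zeta(t,x)\ge0$, and let $\eta\to0$. This gives
\begin{equation}\label{eq:jensenYM}
\la s\,g(y)\ra\ge\la y\,g(s)\ra\qquad\text{for a.e. }(t,x).
\end{equation}
Choose one null set for all maxima of finitely many affine functions with rational coefficients. Every continuous convex function on $[0,\infty)$ is an increasing limit of such maxima. By monotone convergence, \eqref{eq:jensenYM} holds outside this null set for all continuous convex $g$ at once, possibly with infinite values.

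In particular, it holds for the function $g$ that Lemma~\ref{lem:decomposition} associates with the frozen rate $A$. This $g$ is $O(s^{1+\theta})$ at infinity if $\theta>0$, and $O(s\log s)$ if $\theta=0$. Hence $\la y\,g(s)\ra$ is finite, and by \eqref{eq:decomposition} so is $\la s\,g(y)\ra$. Denoting the corresponding function \eqref{eq:B} by $B_{t,x}$, we obtain
\begin{equation}\label{eq:lower}
\la A(s)\,y\,(y-s)\ra\ge\la B_{t,x}(y,s)\ra\ge0\qquad\text{for a.e. }(t,x).
\end{equation}

\medskip\noindent\emph{Step 2: An integrated upper bound.}
We claim that
\begin{equation}\label{eq:upper}
\iint_\OT\la A(s)\,y\,(y-s)\ra\le\liminf_{\eta\to0}\iint_\OT\mu\,u\,(u-W)\le0 .
\end{equation}
The second inequality is \eqref{eq:small}. For $\theta=0$, the integrand is bounded in $L^{q/2}$ with $q>2$, and the first inequality follows.

For $\theta>0$, concentrations have to be taken into account. Put $g_0(s)=s^{1+\theta}/\theta$ and
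\[
B_0(y,s)\coloneqq s^\theta y\,(y-s)-\tfrac1\theta\,ys\,(y^\theta-s^\theta).
\]
We have $B_0\ge0$ because $z\mapsto z^\theta$ is concave. Moreover,
\[
\mu\,u\,(u-W)=d(b_\eta,W)\,u\,(u-W)+\kappa B_0(u,W)+\kappa\big(Wg_0(u)-u\,g_0(W)\big).
\]
The first term on the right is at least $-\frac14d(b_\eta,W)W^2$. This lower bound is equi-integrable by H\"older's inequality, since $|b_\eta|^p$ is equi-integrable and $W$ is bounded in $L^p$. Thus lower semicontinuity applies to the first two terms.

For the third term, let $g_L$ agree with $g_0$ on $[0,L]$ and with its tangent at $L$ on $[L,\infty)$. Then $g_0-g_L$ is convex, and \eqref{eq:jensen} gives
\[
\iint_\OT\big(Wg_0(u)-u\,g_0(W)\big)\ge\iint_\OT\big(Wg_L(u)-u\,g_L(W)\big)
\ \overset{\eta\to0}{\longrightarrow}\ \iint_\OT\la s\,g_L(y)-y\,g_L(s)\ra .
\]
Now let $L\to\infty$, using that $0\le g_L\uparrow g_0$ and that $\la y\,g_0(s)\ra$ is integrable. Adding the three terms proves \eqref{eq:upper}.

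By \eqref{eq:lower} and \eqref{eq:upper}, we have $\la B_{t,x}\ra=0$ almost everywhere. Thus $\nu_{t,x}$ is concentrated on $\{y=s\}\cup\{y=0\}$. On this set $y\le s$, and we know that $\la y\ra=\la s\ra$. Therefore $\nu_{t,x}$ is concentrated on $\{y=s\}$, and $\bar F=\la\Phi(s)\ra$.

\medskip\noindent\emph{Step 3: Reduction to a Dirac mass.}
We compare \eqref{eq:duality} at $t=T$ for $(u,F)$ and for $(\bar u,\bar F)\in L^p\times L^{p'}$. The right-hand sides converge, since $L^2(\T)$ is compactly embedded in $H^{-1}(\T)$. Each coefficient $\hat u_k(T)$ converges by \eqref{eq:weak}, so $\|\bar u(T)\|_{-1}\le\liminf\|u(T)\|_{-1}$. Consequently,
\begin{equation}\label{eq:minty}
\iint_\OT\la\Phi(s)s\ra\le\liminf_{\eta\to0}\iint_\OT\mu u^2\le\limsup_{\eta\to0}\iint_\OT\mu u^2\le\iint_\OT\la\Phi(s)\ra\,\bar u .
\end{equation}
In other words, $\iint\la(\Phi(s)-\Phi(\bar u))(s-\bar u)\ra\le0$. Since $\Phi$ is strictly increasing, $\nu_{t,x}$ is the Dirac mass at $(\bar u,\bar u)$. Hence $u$ and $W$ converge to $\bar u$ in measure, and $\bar F=a(\bar b,\bar u)\bar u$. This is the $i$th equation of \eqref{eq:local}.

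\medskip\noindent\emph{Step 4: Strong convergence.}
Equality now holds throughout \eqref{eq:minty}. The nonnegative functions $\mu u^2$ converge in measure, and their integrals converge to the integral of the limit. Thus they converge in $L^1(\OT)$. Since $\mu\ge c$, it follows that $u\to\bar u$ in $L^2(\OT)$, and therefore $W_{ji}\to\bar u$ in $L^2(\OT)$. By \eqref{eq:domination}, $W_{ji}^p$ is dominated by a sequence that converges in $L^1(\OT)$. Hence $W_{ji}\to\bar u$ in $L^p(\OT)$, which completes the induction.
\end{proof}

\section{Error estimates for one species}\label{sec:rates}
In this section, $n=1$, the rate $a\in C^1([0,\infty))$ is positive, and $\Phi(s)=sa(s)$ is nondecreasing. Assumption~\ref{ass:rates} is not imposed, so $a$ may vanish at infinity. For $0\le u^0\le M$, the filtration equation $\partial_t\bar u=\Delta\Phi(\bar u)$ has a solution with $0\le\bar u\le M$; see \cite{Vazquez}. We compare it with a weak solution $u_\eta$ of \eqref{eq:nonlocal} with the same datum. By \eqref{eq:duality},
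\begin{equation}\label{eq:error}
\tfrac12\|u_\eta(t)-\bar u(t)\|_{-1}^2=-\iint_{\Omega_t}E(u_\eta,W,\bar u),\qquad
E(y,s,z)\coloneqq\big(a(s)y-\Phi(z)\big)(y-z).
\end{equation}

\begin{lem}[A lower bound for $E$]\label{lem:E}
For $y,s\ge0$ and $z\in[0,M]$,
\[
E(y,s,z)\ge-\Phi(M)|y-s|-M\,a(s)\min\{|y-s|,M\}\,\mathbf 1_{\{y\le M\}} .
\]
\end{lem}
\begin{proof}
Suppose that $E<0$. First let $y>z$, so that $a(s)y<\Phi(z)\le\Phi(M)$. If $s\le z$, then $y-z\le|y-s|$. If $s>z$, then $\Phi(z)-a(s)y\le a(s)(s-y)$, and so $-E\le a(s)y\,|y-s|$. In both cases $-E\le\Phi(M)|y-s|$.

Now let $y<z$, so that $a(s)y>\Phi(z)$. If $s\ge z$, then $z-y\le\min\{|y-s|,M\}$ and $a(s)y\le Ma(s)$. If $s<z$, then $a(s)y-\Phi(z)\le a(s)(y-s)$, while $z-y\le M$ and $|y-s|\le M$. In both cases $-E\le Ma(s)\min\{|y-s|,M\}$.
\end{proof}

\begin{theo}[Rates for general even kernels]\label{theo:rates}
Let Assumption~\ref{ass:kernels} hold, and let $K$ have a finite second moment. Suppose that, for some $c_0>0$ and all $s\ge0$,
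\begin{equation}\label{eq:quantitative}
a(s)+sa'(s)\ge0,\qquad a(s)-sa'(s)\ge\frac{c_0}{1+s}.
\end{equation}
Then
\[
\sup_{t\in[0,T]}\|u_\eta(t)-\bar u(t)\|_{-1}\le C(a,K,M,T)\,\sqrt\eta .
\]
If in addition $\Phi'>0$ on $[0,\infty)$, then
\[
\sup_{t\in[0,T]}\|u_\eta(t)-\bar u(t)\|_{-1}\le C(a,K,M)\,\eta .
\]
\end{theo}
\begin{proof}
By \eqref{eq:B} we have $B(y,s)=ys\int_s^y(y-\tau)(-h'(\tau))\dd\tau$, and \eqref{eq:quantitative} gives $-h'(\tau)\ge c_0\tau^{-2}(1+\tau)^{-1}$. For $y\ge s$, the inequality $\log x\le\frac12(x-\frac1x)$, valid for $x\ge1$, yields
\[
ys\int_s^y\frac{y-\tau}{\tau^2}\dd\tau=y\Big(y-s-s\log\frac ys\Big)\ge\tfrac12(y-s)^2 .
\]
For $y<s$ we use $\tau\le s$ in the integral. Hence
\begin{equation}\label{eq:Blower}
B(y,s)\ge\frac{c_0\,(y-s)^2}{2(1+y)}\quad\text{if }y\ge s,\qquad
B(y,s)\ge\frac{c_0\,y\,(y-s)^2}{2s(1+s)}\quad\text{if }y<s .
\end{equation}
Corollary~\ref{cor:B} gives $\iint B(u_\eta,W)\le C\eta^2$. Since $u_\eta-W$ has mean zero, we obtain
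\[
\iint_\OT|u_\eta-W|=2\iint_\OT(u_\eta-W)_+
\le C\Big(\iint_\OT B(u_\eta,W)\Big)^{1/2}\Big(\iint_\OT(1+u_\eta)\Big)^{1/2}\le C\eta .
\]
For $y\le M$ we have $a(s)\le C(1+s)\le C(1+|y-s|)$. Thus Lemma~\ref{lem:E} gives $E\ge-C|y-s|$, and the first estimate follows from \eqref{eq:error}.

For the second estimate, it suffices to show that $E(y,s,z)\ge-CB(y,s)$ for $z\in[0,M]$. Let $L=2(M+1)$.
\begin{enumerate}
\item Let $y\le L$ and $s\le2L$. Then
\[
E=\big(\Phi(y)-\Phi(z)\big)(y-z)+\big(a(s)-a(y)\big)y\,(y-z)\ge c\,(y-z)^2-Cy\,|y-s|\,|y-z| .
\]
This is at least $-Cy^2(y-s)^2$, which is at least $-CB$ by \eqref{eq:Blower}.
\item Let $y\le L$ and $s>2L$. Then $E\ge-a(s)yz-\Phi(z)y\ge-Cys$. On the other hand,
\[
B\ge ys\int_L^{2L}\big(h(\tau)-h(2L)\big)\dd\tau=c\,ys .
\]
\item Let $y>L$. We may assume that $E<0$, so that $a(s)y<\Phi(M)$ and $E\ge-\Phi(M)y$. If $s\le M+1$, then $y-s\ge y/2$. If $s>M+1$, then $y/s<\Phi(M)/\Phi(M+1)<1$. In both cases \eqref{eq:Blower} gives $B\ge cy$.\qedhere
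\end{enumerate}
\end{proof}

\begin{rem}[Admissible rates and optimality]
Condition \eqref{eq:quantitative} holds for every positive concave $a$. It also holds for every nonincreasing $a$ with nondecreasing $\Phi$, such as the density-suppressed motilities $(1+s)^{-\beta}$ with $\beta\in(0,1]$.

The order $\eta$ cannot be improved uniformly in the datum. Let $d=1$ and $a(s)=1+s$. Let $U$ solve the nonlocal equation with $\eta=T=1$ and datum $2+\cos x$, and let $\bar U$ be the smooth local solution. If $U=\bar U$, then $\bar U\,(K*\bar U-\bar U)$ would be independent of $x$, which fails at $t=0$. For $\eta=1/k$ with $k\in\N$, the functions $U(k^2t,kx)$ and $\bar U(k^2t,kx)$ solve the two equations on $(0,\eta^2)$. Their distance is $\eta\sup_t\|U(t)-\bar U(t)\|_{-1}$.
\end{rem}

The relaxation in \cite{BLMP,LPR} uses the kernel with $\hat K(\xi)=(1+|\xi|^2)^{-1}$, that is, $W-\eta^2\Delta W=u$. For this kernel, parabolicity alone is enough.

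\begin{theo}[The resolvent kernel]\label{theo:resolvent}
Let $\hat K(\xi)=(1+|\xi|^2)^{-1}$ and $\Phi'\ge0$, with no growth condition on $a$. Then every weak solution in the sense of Definition~\ref{defi:weak} satisfies
\[
\sup_{t\in[0,T]}\|u_\eta(t)-\bar u(t)\|_{-1}\le C(a,M,T)\sqrt\eta .
\]
\end{theo}
\begin{proof}
Let $r=u_\eta-W=-\eta^2\Delta W$. Then $Fr=a(W)r^2+\Phi(W)r$, and \eqref{eq:small} gives
\[
\iint_\OT a(W)\,r^2+\eta^2\iint_\OT\Phi'(W)|\nabla W|^2\le\tfrac12M^2\eta^2 .
\]
Since $\Phi$ is nondecreasing, $1/a(s)\le C(1+s)$. The Cauchy--Schwarz inequality and conservation of mass then give $\iint|r|\le C\eta$. Where $u_\eta\le M$, we have either $W\le M+1$ or $|r|\ge1$. Hence Lemma~\ref{lem:E} yields $E\ge-C|r|-Ca(W)r^2$, and \eqref{eq:error} concludes the proof.
\end{proof}

\section{Sharpness of the condition on the rates}\label{sec:sharp}
If either half of \eqref{eq:condition} fails at some density, there are stationary patterns of wavelength comparable to $\eta$.

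\begin{theo}[Failure of strong convergence]\label{theo:sharp}
Let $n=1$, and let $a$ be of class $C^2$ near some $s_0>0$ with $|s_0a'(s_0)|>a(s_0)$. Then there are a smooth kernel satisfying Assumption~\ref{ass:kernels} and a positive, continuous, nonconstant $2\pi$-periodic function $U$ with the following property. For every $k\in\N$ and $\eta=1/k$, the function $u_\eta(t,x)=U(x_1/\eta)$ is a weak solution of \eqref{eq:nonlocal}. Its data are uniformly bounded and converge weakly$^*$, but no subsequence of $u_\eta$ converges in $L^1(\OT)$.
\end{theo}
\begin{proof}
It suffices to treat $d=1$, because the kernel can be multiplied by a Gaussian in the other variables. Put $\lambda=s_0a'(s_0)/a(s_0)$, so that $|\lambda|>1$. Choose $\delta>0$ such that $|\lambda|\e^{-\delta}>1$ and $1+\lambda\e^{-\delta l^2}\ne0$ for all even integers $l$. The second requirement excludes only countably many $\delta$. Let $G$ be the Gaussian with $\hat G(\xi)=\e^{-\delta\xi^2}$. For $q\in(0,1)$ define
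\[
K^q=(1-q)\,G+\tfrac q2\big(G(\cdot-\pi)+G(\cdot+\pi)\big),\qquad
\hat K^q(l)=\e^{-\delta l^2}\big(1-q+q(-1)^l\big)\quad(l\in\Z).
\]
On a neighborhood of the origin in the space of even, continuous, $2\pi$-periodic functions, consider the $C^2$ map
\[
\mathcal F(q,V)=a(s_0+K^q*V)\,(s_0+V)-a(s_0)s_0 .
\]
It satisfies $\mathcal F(q,0)=0$ and $D_V\mathcal F(q,0)V=a(s_0)(V+\lambda K^q*V)$.

There is $q_0\in(0,1)$ with $\lambda\e^{-\delta}(1-2q_0)=-1$. For odd $l$ with $|l|\ge3$ we have $|\lambda\hat K^{q_0}(l)|<1$. Even $l$ are covered by the choice of $\delta$. Hence the null space of $D_V\mathcal F(q_0,0)$ is spanned by $\cos x$. By the Fredholm alternative, its range consists of the functions orthogonal to $\cos x$. The function
\[
\partial_qD_V\mathcal F(q_0,0)\cos x=-2a(s_0)\lambda\e^{-\delta}\cos x
\]
is not in this range. These are the hypotheses of the Crandall--Rabinowitz theorem \cite[Theorem~1.7]{CR}. It provides zeros $(q,V)$ of $\mathcal F$ near $(q_0,0)$, with $V=\tau\cos x+o(\tau)$ for small $\tau\ne0$.

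Take $K=K^q$ and $U=s_0+V$. The flux of $U(\cdot/\eta)$ is constant, so this function is a stationary solution. Its weak limit is the mean of $U$. Its $L^1$ distance from that mean is positive and independent of $k$.
\end{proof}

\section{The Catt\'e--Lions--Morel--Coll model with monotone flux}\label{sec:CLMC}
The regularized diffusion of \cite{CLMC} and its formal limit are
\[
\partial_tu_\eta=\dv\big(a(|K_\eta*\nabla u_\eta|)\nabla u_\eta\big),\qquad
\partial_t\bar u=\dv\big(a(|\nabla\bar u|)\nabla\bar u\big),
\]
where $K$ is a centered Gaussian. We assume that $a$ is continuous, positive and nonincreasing, and that $sa(s)$ is nondecreasing. A standard example is $a(s)=(1+s^2)^{-1/2}$; see \cite{Charbonnier}. The local equation is then the gradient flow of $\int J(\nabla\bar u)$, where $J(P)=\int_0^{|P|}sa(s)\dd s$ is convex. It preserves Lipschitz bounds by comparison with translates.

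\begin{theo}[Singular limit for monotone fluxes]\label{theo:CLMC}
Let $u_\eta\in L^2(0,T;H^1(\T))$ and $\bar u\in L^\infty(0,T;W^{1,\infty}(\T))$ be weak solutions of these equations with the same Lipschitz datum $u^0$. Then
\[
\sup_{t\in[0,T]}\|u_\eta(t)-\bar u(t)\|_{L^2(\T)}\le C\sqrt\eta .
\]
\end{theo}
\begin{proof}
Put $P=\nabla u_\eta$, $W=K_\eta*P$, $r=P-W$ and $\mu=a(|W|)$. Since $a$ is nonincreasing, we have the half-quadratic inequality $J(P)-J(W)\le\frac12\mu(|P|^2-|W|^2)$; compare \cite{Charbonnier}. Jensen's inequality gives $\int J(W)\le\int J(P)$. Therefore
\begin{equation}\label{eq:halfquadratic}
\int_\T\mu\,\big(|P|^2-|W|^2\big)\ge0 .
\end{equation}
Test the equation with $u_\eta-K_\eta*u_\eta$ and use $2P\cdot r=|r|^2+|P|^2-|W|^2$. This gives
\[
\iint_\OT\mu|r|^2\le2\iint_\OT\mu\,P\cdot r\le\int_\T u^0\,(u^0-K_\eta*u^0)\le C\eta^2 .
\]
Testing with $u_\eta$ gives $\iint\mu|P|^2\le C$. We have $1/\mu\le C(1+|W|)$ and $\iint|W|\le\iint|P|$. The Cauchy--Schwarz inequality thus yields first $\iint|P|\le C$, and then $\iint|r|\le C\eta$.

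Finally, let $\bar P=\nabla\bar u$. Since $\mu W=\nabla J(W)$,
\[
\big(\mu P-\nabla J(\bar P)\big)\cdot(P-\bar P)
=\big(\nabla J(W)-\nabla J(\bar P)\big)\cdot(W-\bar P)+\mu\big(|P|^2-|W|^2\big)-\big(\mu\bar P+\nabla J(\bar P)\big)\cdot r .
\]
The first term on the right is nonnegative by convexity. The second has a nonnegative integral by \eqref{eq:halfquadratic}. Testing the difference of the two equations with $u_\eta-\bar u$, we obtain
\[
\tfrac12\|u_\eta(t)-\bar u(t)\|_{L^2(\T)}^2\le2a(0)\|\bar P\|_{L^\infty(\OT)}\iint_\OT|r|\le C\eta .\qedhere
\]
\end{proof}

\section{Conclusion and open problems}\label{sec:conclusion}
Nonlocal triangular cross-diffusion systems with self-diffusion converge to their local counterparts for bounded data and general even self-interaction kernels. Up to the case of equality and the growth assumptions, $|sa'(s)|\le a(s)$ is the exact condition under which weak convergence of the data implies strong convergence of the solutions for all such kernels. The proof needs neither an entropy nor a gradient estimate. The following questions are not answered here.
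\begin{itemize}
\item Does the limit hold for fully coupled systems whose nonlocal version has no entropy, such as the two-species SKT system with unrelated kernels $K^{12}$ and $K^{21}$?
\item Can Lotka--Volterra reaction terms and self-interaction kernels that are not even be included?
\item For a fixed kernel with $\hat K\ge0$, such as the Gaussian, can the monotonicity of $a(s)/s$ be dropped, as it can in Theorem~\ref{theo:resolvent}?
\item The data in Theorem~\ref{theo:sharp} oscillate. What is the limit for a fixed datum when \eqref{eq:condition} fails? The same question arises for the Perona--Malik diffusivity $(1+s^2)^{-1}$, which Theorem~\ref{theo:CLMC} does not cover.
\end{itemize}

\end{document}
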